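\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Ot}{\widetilde{\mathbf{O}}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\Spec}{\mathrm{Spec}}

\begin{document}

\title{Tannakian twists of quadratic forms and the diagonal subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassou-Nogu\`es and Morin have compared the Hasse-Witt invariants of the two forms that an orthogonal object of a Tannakian category produces under two fiber functors. We give a short proof of their formulas, over an arbitrary scheme over a field of characteristic $\neq 2$. The universal Hasse-Witt classes are defined by their restrictions to the diagonal subgroup of $\OO(n)$. On that subgroup, the comparison amounts to multiplying two monomials in a Clifford algebra.
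\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ in which $2\neq 0$, a $k$-scheme $X$ and a Tannakian category $\mathcal{T}$ over $k$. Suppose given two fiber functors on $\mathcal{T}$: a functor $\omega$ to $k$-vector spaces and a functor $\eta$ to vector bundles on $X$. Their tensor isomorphisms form a torsor $T_{\omega_X,\eta}$ over $X$ under $\mathcal{G}_\omega=\mathbf{Aut}^{\otimes}(\omega)$. Let $(M,q)$ be an orthogonal object of $\mathcal{T}$, so that $q:M\otimes M\rightarrow\mathbf{1}$ is a perfect symmetric pairing. The two functors turn $q$ into a quadratic form $q_\omega$ over $k$ and a symmetric bundle $q_\eta$ over $X$. Since $\mathcal{G}_\omega$ preserves $q_\omega$, the torsor $T_{\omega_X,\eta}$ induces an $\OO(q_\omega)$-torsor. We write $\delta^1_q(T_{\omega_X,\eta})$ for the determinant of the latter, and $\delta^2_q(T_{\omega_X,\eta})$ for the obstruction to lifting it to the Pin group $\Ot(q_\omega)$. The following is the main theorem of Cassou-Nogu\`es and Morin (\cite{CM15} Theorem 1.1). They apply it to Nori's fundamental group scheme, to $B$-admissible representations and to motives.

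\begin{thm}\label{main-i}
Every orthogonal object $(M,q)$ of $\mathcal{T}$ satisfies, in $H^*(X_{\mathrm{et}},\Zt)$,
\begin{align*}
\delta_q^1(T_{\omega_X,\eta})&=w_1(q_\omega)+w_1(q_\eta),\\
\delta_q^2(T_{\omega_X,\eta})&=w_2(q_\omega)+w_1(q_\omega)\cdot w_1(q_\omega)+w_1(q_\omega)\cdot w_1(q_\eta)+w_2(q_\eta).
\end{align*}
\end{thm}

The substance of this statement is a formula for the Hasse-Witt invariants of a twisted form, which over a field goes back to Springer \cite{Springer59} and Serre \cite{Serre84}. In \cite{CM15} it is obtained by quoting the universal formula of Cassou-Nogu\`es, Chinburg, Morin and Taylor (\cite{CCMT14} Theorem 1.1). That formula is proved with \v{C}ech cocycles in the classifying topos of $\OO(q)$ and a Hochschild-Serre sequence for the Pin extension. The most direct earlier proof over schemes that we know of is due to Cassou-Nogu\`es, Erez and Taylor, who work over a noetherian base (\cite{CET07} Theorem 0.2 and Section 1). They take as known the case of the sum of squares, that is, the description of $w_2$ as a Pin obstruction. They then compare the cocycles relating three forms. This requires refining a covering, transporting lifts from one Clifford algebra to another, and determining case by case the sign by which such a transport differs from an inner automorphism.

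The proof given here needs none of these steps. We keep $q_\omega$ fixed, diagonalize it over $k$, and replace $q_\eta$ by the universal form of rank $n$. By the definition of the Hasse-Witt classes, the resulting identity may be tested on the subgroup $\{\pm1\}^n$ of $\OO(n)$. There the torsor is given by a diagonal cocycle of a finite group, which lifts to the monomials $e_1^{x_1}\cdots e_n^{x_n}$ of a single Clifford algebra. The product of two such monomials gives the theorem. The case of the sum of squares is not an input: it comes out of the same computation.

The ingredients have all appeared before. Detecting characteristic classes on diagonal matrices is an idea of Borel \cite{Borel53}, carried over to \'etale cohomology by Jardine \cite{Jardine89}. Lifting these matrices to Clifford monomials is the classical way to recognize the Hasse invariant, or the second Stiefel-Whitney class, as a coboundary (compare \cite{Springer59}, \cite{Quillen71} and \cite{Serre84}). The universal torsor of Section \ref{universal} occurs in \cite{CCMT14}, and the formal identification of torsors in Section \ref{tannakian}, which we reprove, is (\cite{CM15} Lemma 3.4). Our observation is that the diagonal computation, once the Galois action on the $e_i$ is taken into account, already proves the whole theorem.

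Section 2 recalls the definitions of the terms of Theorem \ref{main-i}, together with the standard facts on which these definitions rest. Nothing else is used in the proof, which is given in Section 3.

\tableofcontents

\section{Preliminaries}

We write $H^*(-)$ for cohomology with coefficients in $\Zt\simeq\{\pm1\}$. It is a commutative ring, and for a scheme it is the same in the \'etale and in the fppf topology. The notation $a\equiv b$ means that $a$ and $b$ have the same components in degrees $\leq 2$. All torsors are right torsors.

\subsection{Classifying topoi}

Let $G$ be an algebraic group over $k$. Its classifying topos $B_G$ consists of the fppf sheaves over $k$ with a left $G$-action. A subgroup $G'\subset G$ gives a morphism $B_{G'}\rightarrow B_G$, whose inverse image restricts the action. A $G$-torsor $F$ over a $k$-scheme $X$ gives a morphism $X_{\mathrm{fppf}}\rightarrow B_G$, whose inverse image is the contracted product $Z\mapsto F\wedge^G Z$. All these morphisms lie over $\Spec(k)_{\mathrm{fppf}}$. Groups and cohomology classes defined over $k$ keep their names after pull-back; in particular, the structure groups of torsors in $B_G$ will carry the trivial $G$-action.

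\subsection{Hasse-Witt invariants}\label{HW}

Let $t_n$ be the sum of squares on $k^n$, let $\OO(n)$ be its orthogonal group and let $D=\{\pm1\}^n$ be the subgroup of diagonal matrices. Define characters $y_i:D\rightarrow\Zt$ by
$$d=\mathrm{diag}\big((-1)^{y_1(d)},\dots,(-1)^{y_n(d)}\big),$$
and view them as classes in $H^1(B_D)$. Jardine's construction of the universal classes (\cite{Jardine89} Theorem 2.8, see also \cite{CCMT14} Section 4) reads as follows: \emph{the restriction $H^*(B_{\OO(n)})\rightarrow H^*(B_D)$ is injective, and $HW_m$ is the class which restricts to the $m$-th elementary symmetric polynomial in $y_1,\dots,y_n$.} Thus the total class $HW=1+HW_1+\cdots+HW_n$ is characterized by
\begin{equation}\label{defHW}
HW|_{B_D}=\prod_i(1+y_i).
\end{equation}
Note that this construction makes no reference to Clifford algebras.

If $r$ is a symmetric bundle of rank $n$ over $X$, the $\OO(n)$-torsor $\Isom(t_n,r)$ gives a morphism $f_r:X_{\mathrm{fppf}}\rightarrow B_{\OO(n)}$, and one sets
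$$w(r)=1+w_1(r)+\cdots+w_n(r):=f_r^*(HW).$$
In \cite{CM15} the classifying topos is formed over $X$. This gives the same invariants, since (\ref{defHW}) is preserved by base change. For a diagonal form over $k$ one recovers the classical expression
\begin{equation}\label{diag}
w(\langle a_1,\dots,a_n\rangle)=\prod_i\big(1+(a_i)\big),
\end{equation}
where $(a)\in H^1(\Spec(k))$ is the Kummer class of $a\in k^\times$.

\subsection{The maps $\delta^1$ and $\delta^2$}\label{delta}

Let $(V,q)$ be a non-degenerate quadratic space over $k$, and let $C(q)$ be its Clifford algebra, with relations $v^2=q(v,v)$. The Pin group $\Ot(q)$ consists of the homogeneous units $c$ of $C(q)$ such that $cVc^{-1}=V$ and $c^{t}c=1$, where $c\mapsto c^t$ is the anti-automorphism fixing $V$. Letting $c$ act on $V$ by $v\mapsto(-1)^{\deg c}cvc^{-1}$ gives a central extension (see \cite{Frohlich85} Appendix I and \cite{CET07} Section 1)
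\begin{equation}\label{pin}
1\longrightarrow\{\pm1\}\longrightarrow\Ot(q)\longrightarrow\OO(q)\longrightarrow1.
\end{equation}
If $e_1,\dots,e_n$ is an orthonormal basis of $V\otimes_kK$ for some extension $K/k$, then $e_i$ belongs to $\Ot(q)(K)$ and lifts the reflection along $e_i$. Moreover
\begin{equation}\label{cliff}
e_i^2=1,\qquad e_ie_j=-e_je_i\quad(i\neq j).
\end{equation}

Let $P$ be an $\OO(q)$-torsor in a topos $\mathcal{E}$ over $\Spec(k)_{\mathrm{fppf}}$. We denote by $\delta^1(P)\in H^1(\mathcal{E})$ its image under the determinant and by $\delta^2(P)\in H^2(\mathcal{E})$ its image under the boundary map of (\ref{pin}). The total class
$$\delta(P):=1+\delta^1(P)+\delta^2(P)$$
commutes with inverse images.

We recall the usual description of these classes by cocycles (see \cite{Giraud} IV.3.5 and IV.4.2), in the case of a Galois covering. Let $U$ be a torsor in $\mathcal{E}$ under a finite group $\Gamma$. Since $U^{p+1}\simeq U\times\Gamma^p$, the \v{C}ech cochains of $U$ with values in a sheaf $Z$ are the cochains of $\Gamma$ with values in $Z(U)$. In particular, there is a ring homomorphism $H^*(\Gamma)\rightarrow H^*(\mathcal{E})$. Suppose that $P$ has a section $\varphi\in P(U)$, and write $\gamma(\varphi)=\varphi\cdot g_\gamma$ for $\gamma\in\Gamma$. Suppose also that each $g_\gamma$ has a lift $c_\gamma\in\Ot(q)(U)$. Then $\delta^1(P)$ and $\delta^2(P)$ are represented by
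\begin{equation}\label{cocycles}
\gamma\longmapsto\det(g_\gamma)\qquad\mbox{and}\qquad(\gamma,\tau)\longmapsto c_\gamma\cdot\gamma(c_\tau)\cdot c_{\gamma\tau}^{-1}.
\end{equation}

\section{Comparison formulas}

\subsection{The universal twist of a form}\label{universal}

Let $(V,q)$ be a non-degenerate quadratic space of dimension $n$ over $k$. On the sheaf $P:=\Isom(q,t_n)$, the group $\OO(n)$ acts on the left and $\OO(q)$ acts on the right, both by composition. Hence $P$ is an $\OO(q)$-torsor in $B_{\OO(n)}$.

\begin{prop}\label{key}
In $H^*(B_{\OO(n)})$ one has $w(q)\cdot\delta(P)\equiv HW$.
\end{prop}

\begin{proof}
By Section \ref{HW}, it suffices to prove this after restriction to $B_D$.

Choose an orthogonal basis $v_1,\dots,v_n$ of $V$, and set
$$a_i=q(v_i,v_i),\qquad K=k(\sqrt{a_1},\dots,\sqrt{a_n}),\qquad\Gamma=\mathrm{Gal}(K/k)\times D.$$
The sheaf $U=\Spec(K)\times D$, on which $D$ acts by translation, is a $\Gamma$-torsor in $B_D$. For any object $Z$ of $B_D$ we have $Z(U)=Z(K)$, and $\gamma=(\sigma,d)\in\Gamma$ acts on this set by $z\mapsto d\cdot\sigma(z)$. In particular, $\gamma$ acts on $\Ot(q)(K)$ through $\sigma$ alone.

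The vectors $e_i=v_i/\sqrt{a_i}$ form an orthonormal basis of $V\otimes_kK$. We have $\sigma(e_i)=(-1)^{\alpha_i(\gamma)}e_i$, where $\alpha_i:\Gamma\rightarrow\Zt$ is the Kummer character of $a_i$. We regard $y_i$ as a character of $\Gamma$ as well, and put
$$x_i=\alpha_i+y_i.$$
The map $H^1(\Gamma)\rightarrow H^1(B_D)$ sends $\alpha_i$ to $(a_i)$ and $y_i$ to $y_i$. We use the same letter for a character and for its image.

Let $\varphi\in P(K)$ be the isometry which takes $e_1,\dots,e_n$ to the standard basis of $K^n$. Then $\gamma(\varphi)=d\circ\sigma\circ\varphi\circ\sigma^{-1}$ takes $e_i$ to $(-1)^{x_i(\gamma)}\varphi(e_i)$. Hence $g_\gamma$ is the diagonal map $e_i\mapsto(-1)^{x_i(\gamma)}e_i$, and it lifts to
$$c_\gamma=e_1^{x_1(\gamma)}\cdots e_n^{x_n(\gamma)}\in\Ot(q)(K).$$
The exponents only matter modulo $2$, because $e_i^2=1$. The Galois action on the $e_i$ and the relations (\ref{cliff}) give respectively
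$$\gamma(c_\tau)=(-1)^{\sum_i\alpha_i(\gamma)x_i(\tau)}\,c_\tau
\qquad\mbox{and}\qquad
c_\gamma c_\tau=(-1)^{\sum_{i>j}x_i(\gamma)x_j(\tau)}\,c_{\gamma\tau}.$$
The cup product of two characters $\chi,\chi'$ is the class of $(\gamma,\tau)\mapsto\chi(\gamma)\chi'(\tau)$. So (\ref{cocycles}) yields
$$\delta(P)|_{B_D}=1+\sum_ix_i+\Big(\sum_i\alpha_ix_i+\sum_{i>j}x_ix_j\Big)\equiv\prod_i(1+x_i+\alpha_ix_i).$$
Now $(1+\alpha_i)(1+x_i+\alpha_ix_i)\equiv1+\alpha_i+x_i=1+y_i$. Taking the product over $i$ and using (\ref{diag}) and (\ref{defHW}), we find
$$w(q)\cdot\delta(P)|_{B_D}\equiv\prod_i(1+y_i)=HW|_{B_D},$$
as required.
\end{proof}

\subsection{Tannakian twists}\label{tannakian}

We return to the notation of the introduction, and set $n=\dim_k\omega(M)$. Restrict both fiber functors to the Tannakian subcategory generated by $M$. The tensor automorphisms of $\omega$ then form an algebraic group $G$, and the tensor isomorphisms from $\omega_X=\omega\otimes_k\mathcal{O}_X$ to $\eta$ form a $G$-torsor $T$ over $X$ (\cite{DM82} Theorems 2.11 and 3.2). The action of $\mathcal{G}_\omega$ on $\omega(M)$ factors through $\rho:G\rightarrow\OO(q_\omega)$, $g\mapsto g_M$, and by definition
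$$\delta^i_q(T_{\omega_X,\eta})=\delta^i\big(T\wedge^G\OO(q_\omega)\big),\qquad i=1,2.$$

\begin{proof}[Proof of Theorem \ref{main-i}]
Let $\beta$ be a local section of $T$. Since $\beta$ respects tensor products and the unit, its naturality with respect to $q:M\otimes M\rightarrow\mathbf{1}$ says that $q_\eta\circ(\beta_M\otimes\beta_M)=q_\omega$. Thus $\beta_M$ is an isometry. In particular $q_\eta$ has rank $n$, and $I:=\Isom(q_{\omega_X},q_\eta)$ is an $\OO(q_\omega)$-torsor over $X$. Note also that $(\beta g)_M=\beta_M\circ\rho(g)$ for any local section $g$ of $G$. With $P=\Isom(q_\omega,t_n)$, we therefore have two well defined maps
\begin{align*}
T\wedge^G\OO(q_\omega)&\longrightarrow I,&(\beta,h)&\longmapsto\beta_M\circ h,\\
f_{q_\eta}^*P=\Isom(t_n,q_\eta)\wedge^{\OO(n)}P&\longrightarrow I,&(\psi,\varphi)&\longmapsto\psi\circ\varphi.
\end{align*}
They are morphisms of $\OO(q_\omega)$-torsors, hence isomorphisms. The inverse image of Proposition \ref{key} under $f_{q_\eta}$ is then
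$$w(q_\omega)\cdot\big(1+\delta^1_q(T_{\omega_X,\eta})+\delta^2_q(T_{\omega_X,\eta})\big)\equiv w(q_\eta).$$
Multiply both sides by $1+w_1(q_\omega)+w_1(q_\omega)^2+w_2(q_\omega)$, which is the inverse of $w(q_\omega)$ in degrees $\leq2$. The components of degrees $1$ and $2$ are the two formulas of the theorem.
\end{proof}

\begin{rem}
The same computation covers the setting of (\cite{CET07} Theorem 0.2), where neither form comes from a field. Let $q$ and $r$ be symmetric bundles of rank $n$ over a $\mathbb{Z}[1/2]$-scheme $X$. We use the splitting principle: any symmetric bundle becomes an orthogonal sum of symmetric line bundles after a base change which is injective on $H^*$ (\cite{EKV93} Section 5, see also \cite{Zibrowius14} Proposition 3.3). Applying it twice, we may assume that both $q$ and $r$ are such sums. The unit vectors of each of the $2n$ line bundles form a double covering of $X$. Let $U$ be the fiber product of these coverings, a torsor under $\Gamma=D\times D$. Over $U$, the bundles $q$ and $r$ have tautological orthonormal bases, on which $\Gamma$ acts through its coordinate characters $\alpha_i$ and $y_i$ respectively. Thus $w(q)=\prod(1+\alpha_i)$ and $w(r)=\prod(1+y_i)$. If $\varphi$ is the isometry matching the two bases, the last paragraph of the proof of Proposition \ref{key} gives
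$$w(q)\cdot\delta(\Isom(q,r))\equiv w(r).$$
\end{rem}

\begin{thebibliography}{99}

\bibitem{Borel53} A. Borel, \emph{La cohomologie mod $2$ de certains espaces homog\`enes}, Comment. Math. Helv. 27 (1953), 165--197.

\bibitem{CCMT14} Ph. Cassou-Nogu\`es, T. Chinburg, B. Morin and M. J. Taylor, \emph{The classifying topos of a group scheme and invariants of symmetric bundles}, Proc. London Math. Soc. (3) 109 (2014), 1093--1136.

\bibitem{CET07} Ph. Cassou-Nogu\`es, B. Erez and M. J. Taylor, \emph{Twists of symmetric bundles}, Proc. London Math. Soc. (3) 95 (2007). Numbering as in arXiv:math/0404219.

\bibitem{CM15} Ph. Cassou-Nogu\`es and B. Morin, \emph{Tannakian twists of quadratic forms and orthogonal Nori motives}, arXiv:1511.03022.

\bibitem{DM82} P. Deligne and J. S. Milne, \emph{Tannakian categories}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

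\bibitem{EKV93} H. Esnault, B. Kahn and E. Viehweg, \emph{Coverings with odd ramification and Stiefel-Whitney classes}, J. Reine Angew. Math. 441 (1993), 145--188.

\bibitem{Frohlich85} A. Fr\"ohlich, \emph{Orthogonal representations of Galois groups, Stiefel-Whitney classes and Hasse-Witt invariants}, J. Reine Angew. Math. 360 (1985), 84--123.

\bibitem{Giraud} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren Math. Wiss. 179, Springer, 1971.

\bibitem{Jardine89} J. F. Jardine, \emph{Universal Hasse-Witt classes}, in: Algebraic $K$-theory and algebraic number theory, Contemp. Math. 83, Amer. Math. Soc., 1989, 83--100.

\bibitem{Quillen71} D. Quillen, \emph{The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups}, Math. Ann. 194 (1971), 197--212.

\bibitem{Serre84} J.-P. Serre, \emph{L'invariant de Witt de la forme $\mathrm{Tr}(x^2)$}, Comment. Math. Helv. 59 (1984), 651--676.

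\bibitem{Springer59} T. A. Springer, \emph{On the equivalence of quadratic forms}, Indag. Math. 21 (1959), 241--253.

\bibitem{Zibrowius14} M. Zibrowius, \emph{The $\gamma$-filtration on the Witt ring of a scheme}, arXiv:1411.3198.

\end{thebibliography}

\end{document}
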